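\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Et}{\widetilde{\mathbf{E}}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\Cb}{\mathbf{C}^\flat}
\newcommand{\Fq}{\mathbf{F}_q}
\newcommand{\Qp}{\mathbf{Q}_p}
\newcommand{\Zp}{\mathbf{Z}_p}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\XEG}{\mathcal{X}^{\mathrm{EG}}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Herr}{\mathcal{C}^\bullet}
\newcommand{\OFF}{\mathcal{O}_{\mathrm{FF}}}
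\newcommand{\m}{\mathfrak{m}}
\newcommand{\Mt}{\widetilde{M}}
\newcommand{\ab}{\mathrm{ab}}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}
\DeclareMathOperator{\GL}{GL}

\title{\large\bf Moduli stacks of $(\varphi,\Gamma)$-modules for arbitrary towers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We define stacks of \'etale $(\varphi,\Gamma)$-modules for any deeply ramified Galois tower over a $p$-adic field, without assuming that the action of $\Gamma$ lifts to characteristic zero. We determine exactly which period rings give the Emerton--Gee stack, thereby extending Pham's theorem on Lubin--Tate towers. Using a non-Galois tower, we also realize the Emerton--Gee stack as a closed substack of the stack of \'etale $\varphi$-modules.
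\end{abstract}

\section{Introduction}
Let $K$ be a $p$-adic field, with finite residue field $k$, completed algebraic closure $\CC$ and absolute Galois group $G_K$. Fontaine's theory of \'etale $(\varphi,\Gamma)$-modules \cite{Fon90} rests on two choices. One needs a deeply ramified Galois extension $L/K$, with group $\Gamma$, and one needs a lift to characteristic zero of its field of norms, together with the Frobenius and the action of $\Gamma$. Emerton and Gee \cite{EG23} make the cyclotomic choice, and assemble the modules of rank $d$ into a Noetherian formal algebraic stack $\XEG_{K,d}$. The points of this stack over a general ring are not families of Galois representations, so it is not clear in advance that other choices lead to the same stack.

Pham \cite{Pha23} proved that the Lubin--Tate towers do, and deduced that the Lubin--Tate Herr complex is perfect over coefficient rings of finite type. His proof uses the perfectoid description of $\XEG_{K,d}$ over such rings given in \cite[Prop.~2.7.8]{EG23}. Later, Min \cite{Min23} described $\XEG_{K,d}$ by Laurent $F$-crystals on the prismatic site.

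For other towers the second choice is a serious obstacle. Lifts of finite height exist essentially only for relative Lubin--Tate towers \cite{Ber14,Poy22}, and Yuan \cite{Yua26} has shown that the false Tate curve extension of $\Qp$ has no lift at all. For the torsion towers of one-dimensional formal groups, Kiyohara \cite{Kiy26} classifies Galois representations by passing to local rings of higher dimension.

In this paper we show that no lift of the action is needed, and we find the exact range in which Pham's theorem holds. To state the results, fix a finite extension $F/\Qp$ with ring of integers $\OO$, uniformizer $\pi$ and residue field $\Fq\subseteq k$. Write $W$ for the ramified Witt vectors over $\OO$, and $\varphi$ for their $q$-Frobenius. We regard $\XEG_{K,d}$ as a stack over $\Spf\OO$.

By a \emph{period ring} we mean a $\varphi$-stable $\OO$-subalgebra $\A\subseteq W(\Cb)$ which is a complete discrete valuation ring with uniformizer $\pi$, and whose residue field $\E\subseteq\Cb$ is not algebraic over $\Fq$. Assume that $\E$, but not necessarily $\A$, is stable under $G_K$. Let $\Gamma=\Gal(L/K)$ be the quotient of $G_K$ which acts faithfully on $\E$. If $A$ is an $\OO$-algebra with $\pi^{b+1}A=0$, then $\gamma\varphi^b$ acts on $\A_A=\A\widehat\otimes_{\OO}A$ for each $\gamma\in\Gamma$, even when $\gamma$ does not. This is enough to define \'etale $(\varphi,\Gamma)$-modules over $\A_A$ (Definition \ref{def-module}), and the definition gives the usual notion when $\A$ is stable. Let $\X_{\A,d}(A)$ be the groupoid of those of rank $d$. There is a natural morphism
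\[
\iota_d\colon \X_{\A,d}\to\XEG_{K,d}.
\]

\begin{thm}[Theorems \ref{comparison} and \ref{converse}]\label{main}
The following are equivalent.
\begin{itemize}
\item[\emph{(1)}] The field $\widehat L$ is perfectoid, and the perfection of $\E$ is dense in $\widehat L^\flat$.
\item[\emph{(2)}] The morphism $\iota_d$ is an isomorphism for every $d$.
\item[\emph{(3)}] For some $d\geq2$, the morphism $\iota_d$ is an isomorphism on special fibres.
\end{itemize}
\end{thm}

The implication $(1)\Rightarrow(2)$ for the Lubin--Tate ring is \cite[Thm.~1.2]{Pha23}. We prove it by descent over arbitrary coefficient rings, so we never have to study the geometry of $\X_{\A,d}$ beforehand. For the converse, we recover the tilt of the maximal abelian extension of $K$ from the tangent spaces along certain families of split objects.

\begin{cor}[Corollary \ref{apf}]
Let $L/K$ be an infinite strictly arithmetically profinite Galois extension, for instance any infinite $p$-adic Lie extension with finite residue field. Let $\A$ be the Cohen $\OO$-algebra of its field of norms, with any lift of Frobenius. Then $\X_{\A,d}\cong\XEG_{K,d}$. In particular, $\X_{\A,d}$ is a Noetherian formal algebraic stack.
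\end{cor}

Thus every such tower, the false Tate curve extension included, describes $\XEG_{K,d}$ by Laurent series in one variable.

Condition (1) can fail for the trivial reason that $\E$ comes from a tower over a subfield of $K$. The next result says when there can be other reasons.

\begin{thm}[Proposition \ref{dimone} and Example \ref{exotic}]
If $\Gamma$ is a $p$-adic Lie group of dimension one, then $\X_{\A,d}$ is always the Emerton--Gee stack of a subfield of $K$. On the other hand, for suitable $K$ there is a $G_K$-stable local field $\E\subseteq\Cb$ with $\dim\Gamma=4$ such that $\widehat L^\flat$ has infinite degree over the completed perfection of $\E$.
\end{thm}

We also extend the perfectness of the Herr complex to all towers, with no finiteness assumption on the coefficients.

\begin{thm}[Theorem \ref{herr}]
Assume \emph{(1)}. Let $A$ be any $\OO$-algebra in which $\pi$ is nilpotent. Then the Herr complex of an object of $\X_{\A,d}(A)$ is a perfect complex of $A$-modules with tor-amplitude in $[0,2]$, and it is compatible with every base change in $A$.
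\end{thm}

Finally, our descent results apply to towers which are not Galois. For a well-chosen one, the Galois action turns out to be redundant. Let $\R_d$ be the stack of rank $d$ \'etale $\varphi$-modules over the $\pi$-adic completion of $W(k)((T))$, for any lift of Frobenius.

\begin{thm}[Theorem \ref{closed}]\label{closed-intro}
Put $r=\#k$, and let $Q$ be a power of $r$ with $Q-1>\prod_{i=1}^d(r^i-1)$. Let $\pi_0$ be a uniformizer of $K$, choose elements $\pi_n$ with $\pi_{n+1}^Q+\pi_0\pi_{n+1}=\pi_n$, and put $K_n=K(\pi_n)$. Then restriction to $\bigcup_nK_n$ is a closed immersion of finite presentation
\[
\XEG_{K,d}\hookrightarrow\R_d .
\]
Moreover, $\R_d$ is the increasing union of its closed substacks $\XEG_{K_n,d}$.
\end{thm}

The forgetful maps to $\R_d$ used in \cite{EG23,Pha23} are not monomorphisms, since they do not see twists by characters of $\Gamma$. The closest earlier results that we know concern the Kummer tower and need conditions from $p$-adic Hodge theory: restriction is fully faithful on crystalline representations \cite{Kis06}, and it is a monomorphism on potentially crystalline substacks of generic type \cite[\S7.2]{LLLM23}.

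Several of our tools are standard. The contraction argument of Lemma \ref{rigid} goes back at least to \cite[Prop.~2.2]{PR09}, and its use in Proposition \ref{colimit} is a form of the canonical actions of \cite{CL11} and \cite[\S4.5]{EG23}. The Galois descent is the method of Tate and Sen, as in \cite{BC08}. The passage between the $p$-Frobenius and the $q$-Frobenius is taken from \cite{Pha23}.

\section{Generalities on period rings}
\subsection{Setup}
A \emph{perfectoid subfield} of $\Cb$ will mean a closed perfect subfield $P\supseteq\Fq$ with nontrivial absolute value. We write $\m_P\subseteq\OO_P$ for its maximal ideal and valuation ring, $P^a\subseteq\Cb$ for its completed algebraic closure, and $G_P$ for its absolute Galois group. The last is the group of continuous $P$-automorphisms of $P^a$.

Let $L/K$ be algebraic. Recall that $\widehat L$ is perfectoid as soon as its valuation is not discrete and Frobenius is surjective on $\OO_{\widehat L}$ modulo some non-unit dividing $p$. In that case $P=\widehat L^\flat$ satisfies $P^a=\Cb$ and $G_P=G_L$ \cite[Thm.~3.7]{Sch12}. If $L/K$ is infinite and strictly arithmetically profinite, then $\widehat L$ is perfectoid, and the field of norms is a closed subfield of $\widehat L^\flat$ with dense perfection \cite[Cor.~4.3.4]{Win83}. This subfield is $G_K$-stable if $L/K$ is Galois. By \cite{Sen72}, this applies to infinite $p$-adic Lie extensions with finite residue field.

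\subsection{Rings}
Let $\A$ be a period ring with residue field $\E$, and let $\Et\subseteq\Cb$ be the closure of the perfection $\E^{\mathrm{perf}}$. The $\pi$-adic closure of $\bigcup_n\varphi^{-n}(\A)$ is a complete discrete valuation ring with uniformizer $\pi$ and residue field $\E^{\mathrm{perf}}$. It is therefore $W(\E^{\mathrm{perf}})$. In particular, $\A\subseteq W(\Et)$.

\begin{ex}\label{examples}
The ring $W(P)$ is a period ring for any perfectoid subfield $P$. Next, let $\E=l((\overline T))$ be a closed subfield of $\Cb$, with $l/\Fq$ finite. Give the $\pi$-adic completion $\A$ of $W(l)((T))$ any $\OO$-linear lift of the $q$-Frobenius. By the universal property of Witt vectors, there is a unique $\varphi$-equivariant embedding $\A\to W(\Cb)$ of $\OO$-algebras which lifts $\E\subseteq\Cb$. So $\A$ is a period ring. The rings of \cite{EG23} and \cite{Pha23} are of this kind.
\end{ex}

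We will use that $x\equiv y\bmod\pi^n$ implies $x^q\equiv y^q\bmod\pi^{n+1}$ for $n\geq1$. The next lemma is a version of the classical congruences which make $F$-crystals independent of the choice of lifts.

\begin{lem}\label{almoststable}
If $\E$ is $G_K$-stable, then $g\varphi^n(\A)\subseteq\A+\pi^{n+1}W(\Cb)$ for all $g\in G_K$ and $n\geq0$.
\end{lem}
\begin{proof}
The case $n=0$ is the hypothesis. For $x\in\A$, write $\varphi(x)=x^q+\pi y$ with $y\in\A$. Then $g\varphi^{n+1}(x)=(g\varphi^n(x))^q+\pi\,g\varphi^n(y)$, and we conclude by induction.
\end{proof}

\subsection{Coefficients}
From now on $A$ is an arbitrary $\OO/\pi^a$-algebra, for some $a\geq1$. Let $P$ be a perfectoid subfield, and let $u$ be the Teichm\"uller lift of a pseudo-uniformizer of $P$. The $\OO/\pi^a$-modules $W(\OO_P)/(\pi^a,u^n)$ are flat, hence free. We put
\[
W(P)_A^+=\varprojlim_n\bigl(W(\OO_P)/u^n\bigr)\otimes_{\OO}A,\qquad W(P)_A=W(P)_A^+[1/u],
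\]
and take the $u^nW(P)_A^+$ as a basis of neighbourhoods of zero. Equivalently, $W(P)_A=\varprojlim_U(W(P)/U)\otimes_\OO A$, where $U$ runs through the $\OO$-submodules which are open for the weak topology. Hence continuous $\OO$-linear maps between the rings $W(P)/\pi^a$ extend $A$-linearly. In particular $\varphi$ extends to a topological automorphism of $W(P)_A$, with $\varphi(u)=u^q$. The quotients $W(P)_A/u^nW(P)_A^+$ are free $A$-modules, and their formation commutes with base change in $A$.

For a period ring $\A$, we let $\A_A$ be the closure of the image of $\A\otimes_\OO A$ in $W(\Et)_A$. Part (3) below shows that this agrees with the definitions in \cite{EG23,Pha23}.

\begin{lem}\label{rings}
Let $P\subseteq P'$ be perfectoid subfields.
\begin{itemize}
\item[\emph{(1)}] The map $W(P)_A\to W(P')_A$ is a closed embedding.
\item[\emph{(2)}] If $P'/P$ is finite, then $W(P')_A=W(P')\otimes_{W(P)}W(P)_A$. If it is also Galois, then $W(P')_A$ is Galois over $W(P)_A$, with the same group.
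\item[\emph{(3)}] If $\E=l((\overline T))$ is as in Example \ref{examples} and $T\in\A$ lifts $\overline T$, then $\A_A=(W(l)\otimes_\OO A)((T))$ with its usual topology.
\end{itemize}
\end{lem}
\begin{proof}
(1) The map $W(\OO_P)/(\pi^a,u^n)\to W(\OO_{P'})/(\pi^a,u^n)$ of free $\OO/\pi^a$-modules is injective modulo $\pi$. So it is split injective, and remains injective over $A$.

(2) The ring $W(P')$ is finite \'etale over $W(P)$. The coordinates with respect to a basis are given by traces, so they are continuous and extend $A$-linearly.

(3) Work modulo $\pi^a$, and take $u=[\overline T]^{q^a}=T^{q^a}$. Both $\A$ and the ring of convergent Laurent series in $T$ over $W(l)$ are generated over $\OO$ by $T$ and the $[y]^{q^a}$ with $y\in\E$. So they coincide. Now $W(\Et)/\pi^a$ is the completed direct sum of the modules $(W(l)/\pi^a)((u))\cdot[\overline T^i]$, for $i\in\mathbf Z[1/p]\cap[0,q^a)$. The projection to the summands with $i\in\mathbf Z$ sends $1,T,\dots,T^{q^a-1}$ to a basis, because it does so modulo $\pi$. Thus $\A/\pi^a$ is a topological direct summand, and this persists after completed tensor product with $A$.
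\end{proof}

\subsection{\texorpdfstring{\'Etale $\varphi$}{Etale phi}-modules}
An \emph{\'etale $\varphi$-module} over $R=\A_A$ is a finite projective $R$-module $M$ with a semilinear map $\varphi$ whose linearization is bijective. It is a summand of some $R^s$, and it carries the induced topology. It can be given by a \emph{presentation}, that is, a triple $(e,X,Y)$ of $s\times s$ matrices with
\[
e^2=e,\quad X=eX\varphi(e),\quad Y=\varphi(e)Ye,\quad XY=e,\quad YX=\varphi(e).
\]
Here $M=eR^s$, and Frobenius acts by $x\mapsto X\varphi(x)$.

Let $M$ be finite projective over $S=W(P)_A$, and put $S^+=W(P)_A^+$. A \emph{lattice} in $M$ is an open bounded $S^+$-submodule. Suppose that a profinite group $G$ acts continuously on $P$; such actions are always taken to be $\Fq$-linear and isometric. Then $G$ acts continuously on $S$ and preserves each $u^nS^+$. A semilinear action on $M$ is continuous if and only if the orbit maps of a finite set of generators are continuous. In that case their orbits span a $G$-stable lattice.

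A lattice $N$ in an \'etale $\varphi$-module is \emph{small} if $\varphi(N)\subseteq uN$. Then $\varphi^j(N)\subseteq u^jN$, so $\varphi-1$ is bijective on $N$. Since $\varphi(u)=u^q$, any lattice becomes small after multiplication by a large power of $u$.

\begin{lem}\label{rigid}
Let $c\geq0$. Let $(e,X,Y)$ and $(e',X',Y')$ be presentations with entries in $u^{-c}S^+$ which are congruent modulo $u^{4c+1}S^+$. Then there is a unique matrix $Z\equiv e\bmod u^{2c+1}S^+$ with $Z=X'\varphi(Z)Y$. It is an isomorphism of $\varphi$-modules $eS^s\to e'S^s$. These isomorphisms are transitive, and depend continuously on the presentations.
\end{lem}
\begin{proof}
For $n>2c$, the operator $\Phi(Z)=X'\varphi(Z)Y$ sends matrices over $u^nS^+$ to matrices over $u^{n+1}S^+$. Also $\Phi(e)-e=(X'-X)Y$. So the unique solution is
\[
Z=e+\sum_{j\geq0}\Phi^j\bigl((X'-X)Y\bigr).
\]
It depends continuously on the data, and it is congruent to $e$ modulo $u^{3c+1}S^+$. The equation gives $Z=e'Ze$ and $ZX=X'\varphi(Z)$, so $Z$ is a morphism. For three presentations, the product of two consecutive solutions satisfies the equation for the outer pair and is congruent to $e$ modulo $u^{2c+1}S^+$. This gives transitivity, and hence invertibility.
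\end{proof}

\section{Moduli stacks of \texorpdfstring{$\varphi$}{phi}-modules and \texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules}
All the equivalences in this section are extensions of scalars. So they preserve ranks and tensor products, and they commute with base change in $A$. We call an equivalence \emph{exact} if it preserves and reflects short exact sequences. As our modules are projective, it is enough to check that it reflects surjectivity.

\subsection{Descent for \texorpdfstring{$\varphi$}{phi}-modules}
We write $C(\Sigma,-)$ for continuous functions on a profinite set $\Sigma$.

\begin{prop}\label{deperf}
Let $\A$ be a period ring, and put $R=\A_A$ and $S=W(\Et)_A$. For an \'etale $\varphi$-module $M$ over $R$, put $\Mt=M\otimes_RS$.
\begin{itemize}
\item[\emph{(1)}] For every $\Sigma$, the map $\varphi-1$ is bijective on $C(\Sigma,\Mt)/C(\Sigma,M)$.
\item[\emph{(2)}] The functor $M\mapsto\Mt$ is an exact equivalence between \'etale $\varphi$-modules over $R$ and over $S$.
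\end{itemize}
\end{prop}
\begin{proof}
The closed subrings $R_n=\varphi^{-n}(R)$ increase with $n$, and their union is dense in $S$.

(1) Let $N\subseteq\Mt$ be a small lattice. Any $f\in C(\Sigma,\Mt)$ is a sum $f_0+f_1$, where $f_1$ has values in $N$ and $f_0$ is locally constant with values in some $M\otimes_RR_n$. Then $\varphi^nf_0\in C(\Sigma,M)$. Both $f_1$ and $f_0-\varphi^nf_0$ lie in the image of $\varphi-1$, which proves surjectivity. If $(\varphi-1)f\in C(\Sigma,M)$, then $f\equiv\varphi^jf\equiv\varphi^jf_1$ modulo $C(\Sigma,M)$ for $j\geq n$. Since $\varphi^jf_1\to0$ and $M$ is closed, $f$ has values in $M$.

(2) Full faithfulness follows from (1) for $\Hom_R(M,M')$. For essential surjectivity it is enough, by Lemma \ref{rigid}, to approximate a presentation $(e,X,Y)$ over $S$ by one over some $R_n$. Indeed, the pullback along $\varphi^n\colon R_n\to R$ is then a model over $R$, because an \'etale $\varphi$-module is isomorphic to its Frobenius pullbacks.

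Approximate $e$ by a matrix over $R_n$, and iterate $x\mapsto3x^2-2x^3$ to get an idempotent $e'$ over $R_n$ close to $e$. After increasing $n$, choose matrices $X'=e'X'\varphi(e')$ and $Y''=\varphi(e')Y''e'$ over $R_n$ close to $X$ and $Y$. Then $X'Y''$ is close to $e'$, so it is invertible on $e'R_n^s$ by the geometric series. Put $Y'=Y''(X'Y'')^{-1}$. We have $X'Y'=e'$. The matrix $\varphi(e')-Y'X'$ is an idempotent close to zero, so it vanishes. Thus $(e',X',Y')$ is the required presentation.

Finally, suppose that a morphism $f$ over $R$ becomes surjective over $S$. Approximate a linear section by a map $\sigma$ over $R_n$. Then $f\sigma$ is close to the identity, so $f$ is surjective over $R_n$. Pulling back along $\varphi^n\colon R_n\to R$ shows that $f$ is surjective.
\end{proof}

Now let $P$ be a perfectoid subfield, and choose $u$ in $W(P)$. Let $G_2\subseteq G_1$ be open subgroups of $G_P$, with fixed fields $P_2\supseteq P_1$. There is an element $\alpha\in W(P_2)/\pi^a$ with $\sum_{g\in G_1/G_2}g(\alpha)=1$. After replacing it by $\varphi^{-n}(\alpha)$ for large $n$, we may assume that $u\alpha\in W(\OO_{P_2})/\pi^a$. We call such an $\alpha$ a \emph{trace element}.

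\begin{lem}\label{approx}
Let $M$ be a finite projective $W(P^a)_A$-module with a continuous semilinear action of $G_P$, and let $N$ be a stable lattice. If $x\in M$ is fixed modulo $uN$ by an open subgroup $G_1$, then $x\in M^{G_1}+N$.
\end{lem}
\begin{proof}
Choose an open subgroup $G_2\subseteq G_1$ which fixes $x$ modulo $u^3N$, and a trace element $\alpha$. Put $x_1=\sum g(\alpha x)$, where $g$ runs through representatives of $G_1/G_2$. Then $x_1-x=\sum g(\alpha)(gx-x)\in N$, and $G_1$ fixes $x_1$ modulo $u^2N$. Repeat with $(x_1,uN)$ in place of $(x,N)$, and pass to the limit.
\end{proof}

\begin{prop}\label{descent}
Extension of scalars is an exact equivalence from finite projective $W(P)_A$-modules to finite projective $W(P^a)_A$-modules with a continuous semilinear action of $G_P$. Taking invariants is a quasi-inverse.
\end{prop}
\begin{proof}
Put $S=W(P^a)_A$. Let $x\in S^{G_P}$. For any $n$, there are a finite extension $P_2/P$ and $x'\in W(P_2)_A$ with $x'\equiv x\bmod u^nS^+$. If $\alpha$ is a trace element for $P_2/P$, then the trace of $\alpha x'$ lies in $W(P)_A$ and is congruent to $x$ modulo $u^{n-1}S^+$. By Lemma \ref{rings}(1) we get $S^{G_P}=W(P)_A$. This gives full faithfulness.

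Let $M$ be a module over $S$ as in the statement. Choose $m_i\in M$ and $f_i\in M^\vee$, for $1\leq i\leq s$, with $\sum f_i(\cdot)m_i=\mathrm{id}$. By Lemma \ref{approx}, they can be approximated by elements $m_i'$ and $f_i'$ fixed by an open normal subgroup $G_1$. Then $\sum f_i'(\cdot)m_i'$ is a $G_1$-equivariant automorphism of $M$. So $M$ is a $G_1$-equivariant direct summand of $S^s$. It follows that $M^{G_1}$ is finite projective over $S^{G_1}=W(P_1)_A$, and that $M=M^{G_1}\otimes_{W(P_1)_A}S$. Finite Galois descent, which applies by Lemma \ref{rings}(2), proves essential surjectivity.

If a morphism becomes surjective over $S$, we approximate a linear section by a map defined over some $W(P_1)_A$. Then the morphism is surjective over $W(P_1)_A$, and hence over $W(P)_A$.
\end{proof}

\subsection{Moduli of \texorpdfstring{$(\varphi,\Gamma)$}{(phi,Gamma)}-modules}\label{moduli}
If a profinite group $G$ acts continuously on $P$, let $\Mod(P,G)_A$ be the category of \'etale $\varphi$-modules over $W(P)_A$ with a commuting continuous semilinear action of $G$. When $P=P^a$ and $A$ is a finite ring, the functor $M\mapsto M^{\varphi=1}$ identifies it with the category of continuous representations of $G$ on finite projective $A$-modules. This is Fontaine's equivalence \cite{Fon90} over an algebraically closed field.

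Let $\A$ be a period ring whose residue field $\E$ is $G_K$-stable. Let $G_L$ be the kernel of the action on $\E$, and put $\Gamma=\Gal(L/K)$. Choose $b\geq0$ such that $\gamma\varphi^b$ preserves $\A_A\subseteq W(\Et)_A$ for all $\gamma\in\Gamma$. By Lemma \ref{almoststable}, any $b\geq a-1$ will do.

\begin{defn}\label{def-module}
An \emph{\'etale $(\varphi,\Gamma)$-module over $\A_A$} is an \'etale $\varphi$-module $M$ together with $\gamma\varphi^b$-semilinear maps $\langle\gamma\rangle\colon M\to M$, for $\gamma\in\Gamma$. We require that they commute with $\varphi$, that
\[
\langle1\rangle=\varphi^b,\qquad\langle\gamma\rangle\langle\gamma'\rangle=\langle\gamma\gamma'\rangle\varphi^b,
\]
and that $\gamma\mapsto\langle\gamma\rangle x$ be continuous for each $x\in M$. We write $\Mod(\A,\Gamma)_A$ for the resulting category, and $\X_{\A,d}(A)$ for the groupoid of its objects of rank $d$.
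\end{defn}

The next proposition shows that replacing $b$ by $b+1$, and $\langle\gamma\rangle$ by $\langle\gamma\rangle\varphi$, is an equivalence. So the choice of $b$ does not matter. If $\A$ is $G_K$-stable, or if $\pi A=0$, we may take $b=0$ and recover the usual definition.

Put $\CC'=\Et^a$, a $G_K$-stable subfield of $\Cb$. Consider the group of its isometric automorphisms, with the topology of pointwise convergence. The image of $G_K$ in this group normalizes $G_{\Et}$. So their product $\Pi$ is a profinite group, and $\Pi/G_{\Et}=\Gamma$.

\begin{prop}\label{chain}
Extension of scalars gives exact equivalences
\[
\Mod(\A,\Gamma)_A\xrightarrow{\ \sim\ }\Mod(\Et,\Gamma)_A\xrightarrow{\ \sim\ }\Mod(\CC',\Pi)_A .
\]
\end{prop}
\begin{proof}
Given $M$ over $\A_A$, extend each $\langle\gamma\rangle$ semilinearly to $\Mt$, where $\varphi$ is a homeomorphism. The maps $\langle\gamma\rangle\varphi^{-b}$ form a continuous action of $\Gamma$.

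Conversely, by Proposition \ref{deperf}, the $\varphi$-module underlying an object of $\Mod(\Et,\Gamma)_A$ has the form $\Mt$. The linearization of $\gamma\varphi^b$ is a morphism of \'etale $\varphi$-modules $(\gamma\varphi^b)^*\Mt\to\Mt$. By full faithfulness it comes from a morphism $(\gamma\varphi^b)^*M\to M$. So $\gamma\varphi^b$ preserves $M$, and its restriction is the required $\langle\gamma\rangle$. This proves the first equivalence. The second follows from Proposition \ref{descent}.
\end{proof}

\section{Comparison with the Emerton--Gee stack}
\subsection{The comparison morphism}
Recall that $\XEG_{K,d}(A)$ is the groupoid of rank $d$ projective \'etale $(\varphi,\Gamma)$-modules with $A$-coefficients for the cyclotomic $\Zp$-extension of $K$. It is formed with the $p$-Frobenius $\varphi_p$ and with tensor products over $\Zp$. We use the following results of \cite{EG23}.
\begin{itemize}
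\item The stack $\XEG_{K,d}$ is limit preserving, and its diagonal is affine and of finite presentation (\S3.2).
\item It is a Noetherian formal algebraic stack. Its reduced substack is equidimensional of dimension $[K:\Qp]d(d-1)/2$, with geometric irreducible components labelled by Serre weights (Cor.~5.5.18 and Thm.~6.5.1).
\item If $A$ is of finite type, the Herr complex of an $A$-point is perfect (Thm.~5.1.22).
\end{itemize}

\begin{prop}\label{EG}
For every $A$, the cyclotomic \'etale $(\varphi,\Gamma)$-modules with $A$-coefficients form a category equivalent to $\Mod(\Cb,G_K)_A$. The equivalence is exact, and it is compatible with ranks, tensor products and base change.
\end{prop}
\begin{proof}
Apply Proposition \ref{chain} to the cyclotomic ring, with $\Qp$ in place of $F$. Here $(\CC',\Pi)=(\Cb,G_K)$, so we obtain \'etale $(\varphi_p,G_K)$-modules over $W_{\Zp}(\Cb)\widehat\otimes_{\Zp}A$.

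We now argue as in \cite{Pha23}. Since $A$ is a $W_{\Zp}(\Fq)$-algebra, this ring is a product of $f=[\Fq:\mathbf F_p]$ factors, one of which is $W(\Cb)_A$. The factors are stable under $G_K$ because $\Fq\subseteq k$. They are permuted cyclically by $\varphi_p$, and $\varphi_p^f=\varphi$. So projection to the factor $W(\Cb)_A$ is an equivalence, with inverse $M\mapsto\prod_{j=0}^{f-1}(\varphi_p^j)^*M$.
\end{proof}

Let $\A$ be as in Subsection \ref{moduli}. We define $\iota_d\colon\X_{\A,d}\to\XEG_{K,d}$ by extension of scalars to $W(\Cb)_A$, with $G_K$ acting through its map to $\Pi$.

\begin{thm}\label{comparison}
Assume that $\widehat L$ is perfectoid and $\Et=\widehat L^\flat$. Then, for every $A$, there is an exact tensor equivalence between $\Mod(\A,\Gamma)_A$ and the category of cyclotomic \'etale $(\varphi,\Gamma)$-modules with $A$-coefficients. It induces $\iota_d$, which is therefore an isomorphism for all $d$.
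\end{thm}
\begin{proof}
The hypothesis gives $\CC'=\Cb$ and $G_{\Et}=G_L$, so $\Pi=G_K$. Combine Propositions \ref{chain} and \ref{EG}.
\end{proof}

\begin{cor}\label{apf}
Let $L/K$ be infinite, Galois and strictly arithmetically profinite, and let $\A$ be the Cohen $\OO$-algebra of its field of norms, with any lift of Frobenius. Then $\X_{\A,d}\cong\XEG_{K,d}$, and so $\X_{\A,d}$ has the geometric properties listed above.
\end{cor}
\begin{proof}
By Example \ref{examples}, $\A$ is a period ring, and $\Et=\widehat L^\flat$.
\end{proof}

\subsection{The Herr complex}
For $M\in\Mod(P,G)_A$, let $\Herr(M)$ be the mapping fibre of $\varphi-1$ on the complex $(C(G^\bullet,M),\partial)$ of continuous cochains. For $M\in\Mod(\A,\Gamma)_A$ we make the same definition, with $\varphi^b\partial$ in place of $\partial$. This makes sense, since $\varphi^b\partial$ involves only $\varphi$ and the maps $\langle\gamma\rangle$. The maps $\varphi^{-bi}\colon C(\Gamma^i,M)\to C(\Gamma^i,\Mt)$ define a morphism $\Herr(M)\to\Herr(\Mt)$. It is a quasi-isomorphism by Proposition \ref{deperf}(1).

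Let $M\in\Mod(P,G)_A$, and let $N$ be a small $G$-stable lattice. Put
\[
D(M)=\varinjlim_{\varphi}M/N\cong M\big/\{x\mid\varphi^n(x)\to0\}.
\]
This is a discrete $G$-module which does not depend on $N$.

\begin{lem}\label{discrete}
\begin{itemize}
\item[\emph{(1)}] The complex $\Herr(M)$ is naturally quasi-isomorphic to the fibre of $\varphi-1$ on $R\Gamma(G,D(M))$.
\item[\emph{(2)}] The $A$-module $D(M)$ is flat, and its formation commutes with base change in $A$.
\item[\emph{(3)}] The equivalences of Proposition \ref{chain} preserve $\Herr$ up to quasi-isomorphism.
\end{itemize}
\end{lem}
\begin{proof}
(1) The map $\varphi-1$ is bijective on each $C(G^i,N)$, so we may replace $M$ by $M/N$. We may then pass to the colimit, because $\varphi$ acts as the identity on the cohomology of the fibre.

(2) Choose a presentation $(e,X,Y)$ over $S=W(P)_A$. The map $x\mapsto X\varphi(x)$ is defined on all of $S^s$ and has image $M$. For large $n$, it follows that $D(M)$ is the colimit of the free $A$-modules $(S/u^nS^+)^s$ along this map.

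(3) Only the second equivalence remains. Let $M\in\Mod(\Et,\Gamma)_A$, let $M'$ be its extension to $W(\CC')_A$, and put $H=G_{\Et}$. By (1) and the Hochschild--Serre spectral sequence, it suffices to show that $R\Gamma(H,D(M'))=D(M)$.

Take $u$ in $W(\Et)$, and let $N'\subseteq M'$ be a small $\Pi$-stable lattice. The endomorphism $\varphi$ of $M'/N'$ factors through the projection $M'/uN'\to M'/N'$. By Lemma \ref{approx}, this projection sends $H$-invariants into $M/(M\cap N')$. That settles degree zero. In degree $i>0$ it is enough to show that $u$ kills $H^i(H,M'/N')$. A class $x$ vanishes on some open subgroup. If $\alpha$ is a trace element for that subgroup, then $ux=\mathrm{cor}(u\alpha\cdot\mathrm{res}\,x)=0$.
\end{proof}

If $\A$ is stable and $\Gamma\cong\Zp^n$ has generators $\gamma_1,\dots,\gamma_n$, then the Herr complex of \cite{EG23,Pha23} is the Koszul complex of $\varphi-1,\gamma_1-1,\dots,\gamma_n-1$ on $M$. By the arguments above, we may replace $M$ by $D(\Mt)$ in it. Koszul complexes compute the cohomology of $\Zp^n$ on discrete $p$-power torsion modules, so that complex is quasi-isomorphic to $\Herr(M)$.

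\begin{thm}\label{herr}
Under the hypothesis of Theorem \ref{comparison}, let $M\in\X_{\A,d}(A)$. Then $\Herr(M)$ is a perfect complex of $A$-modules with tor-amplitude in $[0,2]$. For every $A$-algebra $A'$, the natural map $\Herr(M)\otimes_A^{\mathbf L}A'\to\Herr(M_{A'})$ is a quasi-isomorphism.
\end{thm}
\begin{proof}
In the proof of Proposition \ref{EG}, the fibre of $\varphi_p-1$ on $\prod_j(\varphi_p^j)^*M$ is quasi-isomorphic to the fibre of $\varphi-1$ on $M$. With Lemma \ref{discrete}(3), this reduces us to the cyclotomic case. There the Herr complex is quasi-isomorphic to a complex $[D\to D^2\to D]$ with $D=D(\Mt)$. So Lemma \ref{discrete}(2) gives the tor-amplitude and the base change. Since $\XEG_{K,d}$ is limit preserving, $M$ comes from a ring of finite type, over which the complex is perfect.
\end{proof}

The following computation drives the next two subsections. Let $G$ act on $P$, and let $G\to\Delta$ be a finite abelian quotient, with kernel $G_\Delta$. Put $A=\Fq[\Delta][\lambda^{\pm1}]$. Let $\delta\in\Mod(P,G)_A$ be free on one generator $v$, with $\varphi(v)=\lambda^{-1}v$ and $g(v)=[g]v$.

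\begin{lem}\label{H1}
There is a natural isomorphism $H^1(\Herr(\delta))\cong(P/\m_P)^{G_\Delta}$, under which $\lambda$ acts as $\varphi$.
\end{lem}
\begin{proof}
We have $D(\delta)=(P/\m_P)[\Delta][\lambda^{\pm1}]$. On this module $\lambda^{-1}\varphi-1$ is injective, with cokernel $(P/\m_P)[\Delta]$. Apply Lemma \ref{discrete}(1) and Shapiro's lemma.
\end{proof}

\subsection{The converse}
\begin{thm}\label{converse}
Let $\A$ be a period ring with $G_K$-stable residue field, and let $d\geq2$. Assume that $\iota_d$ is an equivalence on $A$-points for every $\Fq$-algebra $A$ of finite type. Then $\widehat L$ is perfectoid and $\Et=\widehat L^\flat$.
\end{thm}
\begin{proof}
We view $\iota_d$ as the functor $\Mod(\CC',\Pi)_A\to\Mod(\Cb,G_K)_A$ in rank $d$. We will show that $(\CC',\Pi)=(\Cb,G_K)$.

\emph{Step 1: the map $G_K^{\ab}\to\Pi^{\ab}$ is bijective.} For finite $A$, the functor $\iota_d$ is restriction of representations from $\Pi$ to $G_K$. If a character $\eta\colon\Pi\to A^\times$ is trivial on $G_K$, then $\eta^{\oplus d}$ is trivial, and so is $\eta$. If $\eta$ is a character of $G_K$, then $\eta^{\oplus d}$ extends to a representation of $\Pi$ which commutes with $\GL_d(A)$, and hence is scalar. So restriction is bijective on characters with values in $A^\times$. The claim follows on taking for $A$ the group algebras of finite abelian groups.

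\emph{Step 2: tangent spaces.} Let $\Delta$ be a finite quotient of $G_K^{\ab}=\Pi^{\ab}$, and take $A$ and $\delta$ as in Lemma \ref{H1}. Let $M_0$ be the sum of $\delta$ and the trivial object of rank $d-1$. A deformation of $M_0$ to $A[\epsilon]/(\epsilon^2)$ is obtained by replacing $\varphi$ and $g$ by $(1+\epsilon y)\varphi$ and $(1+\epsilon y_g)g$, with $y,y_g\in\End M_0$. As usual, this identifies the isomorphism classes of deformations with $H^1(\Herr(\End M_0))$, on both sides of $\iota_d$.

By hypothesis $\iota_d$ is bijective on these groups. Since $d\geq2$, the object $\delta$ is a direct summand of $\End M_0$. So Lemma \ref{H1} shows that
\[
(\CC'/\m_{\CC'})^{\Pi_\Delta}\longrightarrow(\Cb/\m_{\Cb})^{(G_K)_\Delta}
\]
is bijective. Let $P_{\ab}$ be the tilt of $\widehat{K^{\ab}}$. The class of any $x\in P_{\ab}$ lies in the right-hand side for some $\Delta$. Thus there is $x'\in\CC'$ with
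\[
|x-x'|<1\qquad\text{and}\qquad|\sigma x'-x'|<1\quad\text{for all }\sigma\in[\Pi,\Pi].
\]

\emph{Step 3: removing the error.} Let $x,y\in P_{\ab}$ with $|x|\leq1<|y|$. Then $|x-(xy)'/y'|<|y|^{-1}$. Letting $|y|\to\infty$ gives $x\in\CC'$. So $P_{\ab}\subseteq\CC'$, whence $\CC'=\Cb$ and $G_K\subseteq\Pi$.

By Step 2, each $\sigma\in[\Pi,\Pi]$ now moves every element of $P_{\ab}$ by less than $1$. For $x$ and $y$ as above, the identity
\[
\sigma(y)(\sigma x-x)=\bigl(\sigma(xy)-xy\bigr)-x(\sigma y-y)
\]
gives $|\sigma x-x|<|y|^{-1}$. Hence $\sigma$ fixes $P_{\ab}$, and $[\Pi,\Pi]\subseteq G_{P_{\ab}}=G_{K^{\ab}}\subseteq G_K$. Together with Step 1, this yields $\Pi=G_K$. Therefore $G_{\Et}=G_L$ and $\Et=(\Cb)^{G_L}$.

It remains to see that $\widehat L$ is perfectoid. Choose a pseudo-uniformizer $\varpi\in\Et$ with $|\varpi^\sharp|^2\geq|p|$. The elements $(\varpi^{1/p^n})^\sharp$ lie in $\widehat L$, so its valuation is not discrete. An element of $\OO_{\widehat L}$ gives a $G_L$-invariant element of $\OO_{\CC}/(\varpi^\sharp)^2=\OO_{\Cb}/\varpi^2$. By Lemma \ref{approx}, its reduction modulo $\varpi$ comes from $\OO_{\Et}$. So Frobenius is surjective on $\OO_{\widehat L}/\varpi^\sharp$, as required.
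\end{proof}

Theorem \ref{main} follows from Theorems \ref{comparison} and \ref{converse}.

\subsection{The density hypothesis}
In this subsection we use the Fargues--Fontaine curve of $\Cb$ over $\Qp$, with structure sheaf $\OFF$ and distinguished point $\infty$.

\begin{prop}\label{dimone}
Assume that $\Gamma$ is a $p$-adic Lie group of dimension one. Then $\CC'=\Cb$ and $\Pi=G_{K'}$ for a field $\Qp\subseteq K'\subseteq K$. Consequently $\X_{\A,d}\cong\XEG_{K',d}$ for all $d$.
\end{prop}
\begin{proof}
The field $\widehat L$ contains $x^\sharp$ for all $x\in\Et$, so $L/K$ is infinitely ramified. Hence $\widehat L^\flat$ is the completed perfection of the field of norms $l((T))$, with $l$ finite.

Suppose that $T\notin\CC'$. Let $\gamma\in\Gamma$ act trivially on $l$, and move $T$ by less than its distance to $\CC'$. By factoring over $\CC'$, we see that $|f(\gamma T)|=|f(T)|$ for every polynomial $f$ over the compositum $l\Et$. So $T\mapsto\gamma T$ extends to a continuous $l\Et$-linear endomorphism of $\widehat L^\flat$. This endomorphism agrees with $\gamma$ on $l$ and $T$, so it is $\gamma$. Thus an open subgroup of $\Gamma$ fixes $\Et$, which contradicts faithfulness. We conclude that $T\in\CC'$, so that $\CC'=\Cb$ and $G_K\subseteq\Pi$.

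Suppose next that $[\Pi:G_K]$ is infinite. Take a strictly decreasing sequence of open subgroups of $\Pi$ containing $G_K$, and intersect them with $G_{\Et}$. The fixed fields are $\Gamma$-stable finite extensions $P_0\subsetneq P_1\subsetneq\cdots$ of $\Et$ inside $P_\infty=\widehat L^\flat$. Let $\kappa$ be the fraction field of $\Fq[\varphi]$, and let $\gamma$ generate an open subgroup of $\Gamma$ isomorphic to $\Zp$. Put
\[
D_i=(P_i/\m_{P_i})\otimes_{\Fq[\varphi]}\kappa\qquad(0\leq i\leq\infty).
\]
These are torsion modules over $\kappa[[\gamma-1]]$. By Lemma \ref{H1} and Theorem \ref{herr} over the field $L^{\gamma=1}$, the kernel of $\gamma-1$ on $D_\infty$ has finite dimension. So the Matlis dual of $D_\infty$ is finitely generated. By additivity of ranks, some $D_{i+1}/D_i$ has finite length. Then some power $\tau=\gamma^{p^m}$ acts trivially on it.

Give $V=P_{i+1}/P_i$ the quotient norm, so that $|\varphi x|=|x|^q$. If $|x|>1$, then $|hx|>1$ for every nonzero $h\in\Fq[\varphi]$, and $x$ has nonzero image in $D_{i+1}/D_i$. Hence $|(\tau-1)x|\leq1$ for all $x\in V$. For $y\in P_i$, it follows that
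\[
(\tau y-y)\,\tau x=(\tau-1)(yx)-y(\tau-1)x
\]
is bounded as $x$ runs through $V\neq0$. So $\tau$ fixes $P_i$, which again contradicts faithfulness.

Thus the $\Pi$-orbit of $\infty$ is finite. But $\infty$ is the only closed point of the curve with finite $G_K$-orbit \cite[Prop.~10.1.1]{FF18}. So $\Pi$ fixes $\infty$. As it consists of isometries, it preserves the kernel of $\theta\colon W_{\Zp}(\OO_{\Cb})\to\OO_{\CC}$. It therefore comes from a closed subgroup $G_{K'}$ of $G_{\Qp}$. Propositions \ref{chain} and \ref{EG} give the last assertion.
\end{proof}

In higher dimension this fails. The following tower is a fibre of Drinfeld's tower \cite{Dri76}, described in terms of the curve.

\begin{ex}\label{exotic}
Take $F=\Qp$. Let $K$ contain $\mathbf Q_{p^2}$ and an element $z$ of degree at least $3$ over $\Qp$. Let $H$ be the reduction of a Lubin--Tate group of $\mathbf Q_{p^2}$ for the uniformizer $p$. Its endomorphisms are defined over $\mathbf F_{p^2}$, and they form the maximal order $\OO_B$ of the quaternion division algebra $B$ over $\Qp$. By \cite[\S4.4, \S8.2]{FF18}, the stable bundle $\OFF(1/2)$ has endomorphism algebra $B$ and space of sections $H(\m_{\Cb})$, compatibly with $B$ and $G_K$.

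Let $\mathcal V\supseteq\OFF^2$ be the modification of degree one at $\infty$ for which the map on fibres has kernel $\CC\cdot(1,z)$. It is $G_K$-equivariant, and $\mathcal V/\OFF^2\cong\CC(-1)$. By the classification of bundles, $\mathcal V$ is $\OFF(1/2)$ or $\OFF(1)\oplus\OFF$. The second case would give a nonzero $\Qp$-linear form vanishing at $(1,z)$, so the first case holds.

Choose an isomorphism $f\colon\mathcal V\to\OFF(1/2)$, and write $g(f)=\rho_g\circ f$ with $\rho_g\in B^\times$. The nonzero element $x=f(1,0)$ of $\m_{\Cb}$ satisfies $g(x)=\rho_g(x)$, which forces $\rho_g\in\OO_B^\times$. So $\E=\mathbf F_{p^2}((x))$ is $G_K$-stable, and $g\mapsto\rho_g^{-1}$ identifies $\Gamma$ with a closed subgroup of $\OO_B^\times$.

We claim that the image of inertia is open in $\OO_B^\times$. By Tate's theorem, $\CC(-1)$ has no nonzero vector with open stabilizer. So an endomorphism of $\mathcal V$ which commutes with an open subgroup of $G_K$ preserves $\Qp^2$ and the line through $(1,z)$. By the choice of $z$, it is scalar. Thus the Lie algebra of $\Gamma$ lies in no quadratic subfield of $B$, so it is not abelian. Its derived algebra then consists of all elements of trace zero, and this lies in the Lie algebra of inertia. Moreover $\det f$ gives a section of $\OFF(1)$ vanishing at $\infty$, on which inertia acts by the cyclotomic character. The claim follows.

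In particular, $L/K$ is strictly arithmetically profinite. The subgroup $\Gamma'=\Gamma\cap\mathbf Z_{p^2}^\times$ has infinite index in $\Gamma$. So $L^{\Gamma'}/K$ is infinite and strictly arithmetically profinite, and $\widehat L^\flat$ contains a $\Gamma'$-invariant pseudo-uniformizer. On the other hand, $(\Et,\Gamma')$ is isomorphic to the tilt of the Lubin--Tate tower of $\mathbf Q_{p^2}$, with an open subgroup of its Galois group. So $\Et$ contains no such element. Taking norms, we see that $[\widehat L^\flat:\Et]$ is infinite. By Theorem \ref{converse}, $\iota_d$ is not an isomorphism for any $d\geq2$.
\end{ex}

\section{Restriction to non-Galois towers}
\subsection{The restriction morphism}
Let $L=\bigcup_nK_n$ be an increasing union of finite extensions of $K$, with $\widehat L$ perfectoid. We no longer assume that $L/K$ is Galois. Let $\A$ be any period ring with $\Et=\widehat L^\flat$, and let $\R_d(A)$ be the groupoid of rank $d$ \'etale $\varphi$-modules over $\A_A$.

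By Propositions \ref{deperf} and \ref{descent}, this is the groupoid of rank $d$ objects of $\Mod(\Cb,G_L)_A$. So Proposition \ref{EG} gives a restriction morphism $\XEG_{K,d}\to\R_d$. It describes $\XEG_{K,d}(A)$ as the groupoid of objects $M\in\R_d(A)$ with a continuous semilinear $G_K$-action on $M\otimes W(\Cb)_A$ which commutes with $\varphi$, and under which $G_L$ fixes $M$. For the Kummer tower, this is a version with coefficients of Caruso's $(\varphi,\tau)$-modules \cite{Car13}.

\begin{prop}\label{colimit}
For every $A$, restriction gives an equivalence $\varinjlim_n\XEG_{K_n,d}(A)\xrightarrow{\sim}\R_d(A)$.
\end{prop}
\begin{proof}
By compactness, every neighbourhood of $G_L$ in $G_K$ contains some $G_{K_n}$. Let $f$ be a $(\varphi,G_L)$-equivariant map between two objects of $\XEG_{K_m,d}(A)$. For $g\in G_{K_n}$ with $n$ large, the map $g(f)-f$ lies in a small lattice and is fixed by $\varphi$. So it is zero, which proves full faithfulness.

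Now let $\mathcal P=(e,X,Y)$ be a presentation over $\A_A$, and put $S=W(\Cb)_A$. For $n$ large and all $g\in G_{K_n}$, Lemma \ref{rigid} gives an isomorphism $Z_g$ from $g(\mathcal P)$ to $\mathcal P$. Uniqueness and transitivity give $Z_{gg'}=Z_g\,g(Z_{g'})$, and $Z_g=e$ for $g\in G_L$. So $x\mapsto Z_g\,g(x)$ is a continuous action of $G_{K_n}$ on $eS^s$ which commutes with $\varphi$ and extends that of $G_L$.
\end{proof}

Let us call a finite extension $K_1/K$ \emph{$d$-invisible} if it has the following property. For every $\OO$-algebra $A$ of finite cardinality and all continuous $\rho_1,\rho_2\colon G_K\to\GL_d(A)$, the groups $G_{K_1}$ and $G_K$ have the same image under $\rho_1\oplus\rho_2$.

\begin{prop}\label{invisible}
If $K_1/K$ is $d$-invisible, then $\XEG_{K,d}\to\XEG_{K_1,d}$ is a closed immersion of finite presentation.
\end{prop}
\begin{proof}
\emph{The morphism is affine and of finite presentation.} Let $K_2$ be the Galois closure of $K_1/K$, and let $M\in\XEG_{K_2,d}(A)$. An extension of the action to $G_K$ is a family of isomorphisms $g^*M\to M$ in $\XEG_{K_2,d}(A)$, indexed by representatives of $\Gal(K_2/K)$ and subject to finitely many identities. The diagonal of $\XEG_{K_2,d}$ is affine and of finite presentation. Hence so is $\XEG_{K,d}\to\XEG_{K_2,d}$. The same holds with $K_1$ in place of $K$, and the assertion follows.

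\emph{It is a monomorphism.} Both stacks are limit preserving, so we may take $A$ of finite type. Let $f$ be a $(\varphi,G_{K_1})$-equivariant map between two objects of $\XEG_{K,d}(A)$, and let $g\in G_K$. By invisibility, $g(f)-f$ vanishes over $A/I$ for every ideal $I$ of finite index. These ideals have zero intersection, and $W(\Cb)_A$ is an inverse limit of free $A$-modules. So $W(\Cb)_A$ injects into $\prod_IW(\Cb)_{A/I}$, and $g(f)=f$.

\emph{It is finite.} Pull it back to an affine scheme of finite type. By Zariski's main theorem, the source is then a dense open subscheme of a scheme which is finite over the target. If the boundary is not empty, some curve meets both the boundary and the open part. So it suffices to prove the following. Let $A$ be the local ring of a smooth curve over $\Fq$ at a closed point, with uniformizer $t$, and put $A'=A[1/t]$. If $M\in\XEG_{K_1,d}(A)$ lifts to $\XEG_{K,d}$ over $A'$, then it lifts over $A$.

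We apply Corollary \ref{apf} to the tower $K_2(\mu_{p^\infty})$, with $b=0$. Let $\E=l((T))$ be its field of norms, and let $\Gamma\supseteq\Gamma_1\supseteq\Gamma_2$ be its Galois groups over $K$, $K_1$ and $K_2$. Then $M$ is an \'etale $(\varphi,\Gamma_1)$-module over $R=(l\otimes_{\Fq}A)((T))$, and $\Gamma$ acts on $M_{A'}$. The ring $R$ is regular of dimension one.

Each $\gamma\in\Gamma$ defines a morphism of $(\varphi,\Gamma_2)$-modules $\gamma^*M_{A'}\to M_{A'}$. By Theorem \ref{herr}, the group $H^0$ of the Herr complex of $\Hom(\gamma^*M,M)$ commutes with the flat base change $A\to A'$. So $\gamma(M)\subseteq M[1/t]$. Put
\[
M'=\sum_{\gamma\in\Gamma/\Gamma_1}\gamma(M),
\]
and choose $n$ with $t^nM'\subseteq M\subseteq M'$. The $R$-module $M'$ is finitely generated and torsion free, hence projective of rank $d$. It is \'etale because $\varphi(M')$ generates it. By the Artin--Rees lemma its topology is induced from $t^{-n}M$, so the action of $\Gamma_1$, and hence that of $\Gamma$, is continuous.

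Thus $M'/t^nM'$ corresponds to a rank $d$ representation of $G_K$ over the finite ring $A/t^n$. Its $(\varphi,\Gamma_1)$-stable submodule $M/t^nM'$ corresponds to a $G_{K_1}$-stable submodule of that representation. By invisibility, the latter is $G_K$-stable. So $M$ is stable under $\Gamma$, as required.

A finite monomorphism is a closed immersion, and the proof is complete.
\end{proof}

\subsection{An invisible tower}
Let $r$, $Q$, $\pi_n$ and $K_n$ be as in Theorem \ref{closed-intro}, and put $L=\bigcup_nK_n$. This is a Frobenius-iterate tower in the sense of \cite{CD15}. Each step is given by an Eisenstein polynomial, and
\[
\OO_L/\pi_0\cong k[T^{1/p^\infty}]/(T),\qquad\pi_n\mapsto T^{1/Q^n}.
\]
So $\widehat L$ is perfectoid, and its tilt is the completed perfection of $k((T))$. By Example \ref{examples}, we may take for $\A$ the $\pi$-adic completion of $W(k)((T))$, with any lift of Frobenius.

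\begin{lem}\label{tower}
Each extension $K_{n+1}/K_n$ is $d$-invisible.
\end{lem}
\begin{proof}
The polynomial $X^Q+\pi_0X$ is multiplication by $\pi_0$ in a Lubin--Tate group for the unramified extension of $K$ with residue field $\mathbf F_Q$. Its roots form a group $V\cong\mathbf F_Q$. The set $\Sigma$ of conjugates of $\pi_{n+1}$ over $K_n$ is a $V$-torsor.

The normalized valuation of $\pi_0$ in $K_n$ is $Q^n$, which is prime to $Q-1$. So the inertia group $I$ of $K_n$ acts on $V$ through a surjection onto $\mathbf F_Q^\times$. Wild inertia acts trivially on $V$, and hence by translations on $\Sigma$. It acts transitively, since $K_{n+1}/K_n$ is totally ramified of $p$-power degree.

Let $\rho=\rho_1\oplus\rho_2$ be a representation of $G_{K_n}$ as in the definition, and put $J=\ker\rho$. On an absolutely irreducible mod $p$ representation of dimension $i$, inertia acts through characters of order dividing $r^i-1$. Passing to the semisimplified residual representations has a $p$-group as kernel. So the prime-to-$p$ part of $\#\rho(I)$ divides $\prod_{i=1}^d(r^i-1)$, which is less than $Q-1$. Hence some $\sigma\in J\cap I$ acts on $V$ by a scalar $\zeta\neq1$.

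If $\tau$ acts on $\Sigma$ as translation by $v$, then $\sigma\tau\sigma^{-1}\tau^{-1}\in J$ acts as translation by $(\zeta-1)v$. So $J$ is transitive on $\Sigma$. This says that $J\cdot G_{K_{n+1}}=G_{K_n}$.
\end{proof}

\begin{thm}\label{closed}
For every $n\geq0$, restriction $\XEG_{K_n,d}\to\R_d$ is a closed immersion of finite presentation, and $\R_d=\varinjlim_n\XEG_{K_n,d}$.
\end{thm}
\begin{proof}
The last assertion is Proposition \ref{colimit}. The transition maps are closed immersions of finite presentation, by Proposition \ref{invisible} and Lemma \ref{tower}. In particular, each $\XEG_{K_m,d}\to\R_d$ is a monomorphism. Any morphism $\Spec A\to\R_d$ factors through $\XEG_{K_m,d}$ for some $m\geq n$. Then
\[
\Spec A\times_{\R_d}\XEG_{K_n,d}=\Spec A\times_{\XEG_{K_m,d}}\XEG_{K_n,d}
\]
is a finitely presented closed subscheme of $\Spec A$.
\end{proof}

\begin{rem}
No single tower works for all $d$. Indeed, let $K_1\neq K$ be a finite subextension of a tower $L/K$. The permutation representation of $G_K$ on $G_K/G_{K_1}$ acquires new endomorphisms on restriction to $G_L$. So $\XEG_{K,d}\to\R_d$ is not a monomorphism for $d\geq[K_1:K]$.
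\end{rem}

\end{document}
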